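# Coupled-replica transition of hard spheres in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two coupled replicas of a three-dimensional mixture of hard spheres undergo a first order transition in equilibrium, in the limit of infinite volume. The mixture has finitely many species and non-additive diameters, and all interactions have a fixed finite range. The result also holds for identical spheres of large finite dimension in a periodic box with two or more large sides. The overlap distribution has two peaks, separated by a barrier that grows at least like the area of the box, and the two phases have different densities. We also prove that at fixed density the overlap cannot jump along a sloped line $\epsilon(\phi)$ in any hard sphere mixture, including the one simulated by Parisi and Seoane. The relation to the ideal glass transition is briefly discussed.

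---

A liquid driven towards its glass transition slows down by many orders of magnitude while its structure hardly changes. Mean field theory traces this to the organization of the amorphous configurations, and it offers a test that can be performed in equilibrium. One takes two replicas of the liquid and rewards their overlap $Q$ with a weight $e^{\epsilon Q}$. The theory predicts a line of first order transitions between a low and a high overlap phase, ending at a critical point [1,2]. We consider the annealed construction, where both replicas feel the field.

For particle systems the evidence is numerical or approximate. Parisi and Seoane [3] found the line, and an end point compatible with the Ising class, in simulations of up to 500 binary hard spheres at fixed density. Similar signatures appear in other annealed simulations [4], in the quenched construction [5] and in integral equations [6]. For a plaquette spin model a duality locates the transition [7]. We know of no published proof that it survives the thermodynamic limit in a fluid of particles.

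The difficulty is that the two phases live in the continuum and are not related by a symmetry. Existing proofs of continuum transitions rely on a symmetry [8], four-body Kac forces [9], interactions adapted to a partition into boxes [10], saturated interactions [11] or specially constructed long range potentials [12].

Here we give a proof for hard spheres with a short range coupling. We write the free energy as the minimal cost of a growth process. We then show that a state with a large interface can be cut into pieces, from which cheaper states can be assembled. This yields a Peierls bound without cluster expansions or reflection positivity.

We fix $D\ge2$, the physical case being $D=3$, and a large integer $d$. The box is
$$\Lambda=(\mathbb R/R\mathbb Z)^D\times(\mathbb R/8\mathbb Z)^{d-D}.$$
Volumes are measured in units of $V$, the volume of the ball of radius 1 in $\mathbb R^d$. We divide $\Lambda$ into cubic cells of side $a$, with $1/a$ an integer, and study two systems.

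The first is a *mixture in $D$ dimensions*. Its species $s$ are the centers of the finitely many cells of the second factor of $\Lambda$. Species $s$ and $s'$ have contact distance $(1-|s-s'|^2)_+^{1/2}$, and each species has activity $za^{d-D}/V$ per unit of ordinary volume. The second system consists of *identical spheres* of diameter 1 in $\Lambda$, with activity $z$.

Giving each particle of the mixture a dummy position, uniform in its cell $s$, turns it into a system in $\Lambda$ with activity $z$. In both systems, two particles collide at distances below $1-a\sqrt d$ and do not collide at distances above $1+a\sqrt d$. The proof uses only this property and the invariance under integer translations of the first factor.

The overlap $Q$ is the number of cells occupied in both replicas. For the mixture it is $\sum_{i,s}n^{(1)}_{i,s}n^{(2)}_{i,s}$, which is the definition of [3] up to normalization. The partition function is
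$$Z=\sum_{N,N'}\frac{z^{N+N'}}{N!\,N'!}\int d\mathbf R_1\,d\mathbf R_2\;\mathcal H(\mathbf R_1)\mathcal H(\mathbf R_2)\,e^{\epsilon Q},\tag{1}$$
where $\mathcal H$ forbids collisions within a replica. The pressure $p_R=|\Lambda|^{-1}\log Z$ has a limit $p(z,\epsilon)$ as $R\to\infty$, by the usual subadditivity argument [13].

Expanding $e^{\epsilon Q}=[1+(e^\epsilon-1)]^Q$ turns (1) exactly into a hard-core gas of *molecules* $\xi$ of three types. Types 1 and 2 are single spheres in replica 1 or 2. Type 3 is a dimer, made of a sphere of replica 1 and a partner of replica 2 placed uniformly in the same cell. The activities are
$$z_1=z_2=z,\qquad z_3=w=z^2(e^\epsilon-1)\,a^d/V .$$
Two molecules conflict if they contain colliding spheres of the same replica. We call $\mu$ the Gibbs measure of this gas, $X$ its configuration and $N_\alpha$ the number of molecules of type $\alpha$.

The second virial approximation, familiar in high dimension [14] and used for partially bound replicas in [15], gives
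$$f(\rho)=\sum_\alpha\rho_\alpha\Big(\log\frac{\rho_\alpha}{z_\alpha}-1\Big)+\frac12\,\rho\cdot J\rho,\qquad J=\begin{pmatrix}1&0&1\\0&1&1\\1&1&1\end{pmatrix}.\tag{2}$$
At fixed $\rho_3=y$ the minimum is at $\rho_1=\rho_2=x$, with $xe^{x+y}=z$. The resulting function of $y$ has second derivative $1/y-(x-1)/(x+1)$. This is negative exactly when $x>1$ and
$$\log z>x+\log x+\frac{x+1}{x-1}.$$
On $x>1$ the right side decreases and then increases. Its minimum is at the root $x_c\simeq2.170$ of $x^3-x^2-3x+1$, and we call the minimal value $\log z_c\simeq5.654$.

For $z>z_c$ the Maxwell construction therefore gives a unique $w_*$ at which $f$ has two global minima $\rho^\pm=(x^\pm,x^\pm,y^\pm)$. They are nondegenerate and $y^+>y^-$. Their densities per replica, $x^\pm+y^\pm=\log(z/x^\pm)$, are different. We call their common free energy $f_*$. For all other parameters the minimizer is unique.

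We take
$$\delta=d^{-2D},\qquad L=d^{4D},\qquad\eta=\delta^3/L,\qquad a\le d^{-11D},$$
and let $R$ run over the multiples of $L$. The constants $C,c>0$, and those in $O(\cdot)$, depend on $D$ and $z$ but never on $d$, $a$ or $R$. Let $z>z_c$, and let $d$ be sufficiently large *and fixed*. We prove the following for both systems.

**(A)** The infinite volume pressure is not differentiable at a coupling $\epsilon_c$ for which $w=w_*+O(\eta)$. Its one-sided derivatives in $\epsilon$ are $y^\pm+O(\delta)$. It has a kink in $z$ at the same point.

**(B)** There are couplings $\epsilon_R\to\epsilon_c$ such that, for large $R$, the triple $(Q,N,N')/|\Lambda|$ lies within $O(\delta)$ of each of the two points $(y^\pm,x^\pm+y^\pm,x^\pm+y^\pm)$ with probability at least $1/3$. All other values together have probability at most $\exp(-R^{D-1})$.

**(C)** Uniformly for bounded activities, now with no condition $z>z_c$, one has $p_R=-\min f+O(\eta)$.

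By (C) and convexity, any jump of the overlap away from the line $w_*(z)$ vanishes as $d\to\infty$. So (A) covers the whole line on which a jump of order one occurs. A fourth result, (D), concerns fixed density and is given after the proofs.

We start with the growth process. A *column* is a unit cube of the first factor of $\Lambda$ times the whole second factor. Its volume $\mathcal N=8^{d-D}/V$ grows faster than any power of $d$. Distances between columns are in the maximum norm, and $|U|$ is the number of columns in a set $U$ of columns. Integrals over a column include all types and partner positions.

Let $H(X)\ge0$ be a function that changes by at most $\eta$ when a molecule is added, and let $\nu\propto e^{-H}\mu$. Give the molecules independent uniform birth times in $[0,1]$, and let $X_t$ be the set born by time $t$. We write $E$ for the average under $\nu$ and $E_t$ for the average given the history up to $t$. Let $A_t(\xi)$ be 1 if $\xi$ conflicts with nothing in $X_t$, and 0 otherwise.

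Given $X_t$, the other molecules form a gas with activities $(1-t)z_\xi$. Hence $X_t$ is a birth process with rates
$$\lambda_t(\xi)=z_\xi\,E_t\big[A_1(\xi)\,e^{H(X)-H(X\cup\xi)}\big],\tag{3}$$
which are bounded martingales. Put $\psi(\lambda)=\lambda\log(\lambda/z_\xi)-\lambda$, so that $\psi\ge-z_\xi$. The *cost* of a set of columns is
$$\Phi(U)=E\int_0^1dt\int_U\psi(\lambda_t).$$

By Girsanov's formula, the relative entropy of a birth process with respect to the Poisson process of rates $z_\xi$ is its total cost plus $\int z_\xi$. This has two consequences, which are instances of the variational formula for Poisson functionals [16]. First, any birth process with bounded predictable rates that creates no conflicts has total cost at least $-\log Z$. Extra randomness is allowed, since forgetting it lowers the relative entropy. Second, $\Phi(\Lambda)+EH=-\log[Z\mu(e^{-H})]$. Therefore
$$\mu(H=0)\le\exp\big[-EH-\Phi(\Lambda)-\log Z\big],\qquad\Phi(\Lambda)+\log Z\ge0.\tag{4}$$

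Next we show that mean field equations hold locally under every such $\nu$. Let $\|g\|_i=\mathcal N^{-1}\int_i|g|$, and write $g\approx g'$ if $E\|g-g'\|_i\le C\eta$ for every column $i$. Let $\mathcal K$ integrate a function over the molecules in conflict with a given one. Let $T$ be the average over the unit ball, and let $\mathcal K_0=JT$, including an average over the partner position.

The kernels of $\mathcal K$ and $\mathcal K_0$ differ only in a shell of width $6a\sqrt d$, whose volume is $O(ad^{3/2})=O(\eta)$. Thus $\mathcal Kg\approx\mathcal K_0g$ for bounded $g$. Both operators have range at most 2 and preserve $\approx$.

Define the following bounded functions of the final configuration:
$$\kappa=\mathcal K_0(z_\xi A_1),\qquad r=z_\xi e^{-\kappa}.$$
Adding a molecule changes $r$ by at most $C$ in $L^1$. We claim that
$$\lambda_t\approx r\,e^{t\kappa}A_t\qquad(\eta\le t\le1),\tag{5}$$
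$$\Phi(U)=E\int_U\mathfrak f(r)+O(\eta\mathcal N|U|),\qquad\mathfrak f(r)=r\Big[\log\frac r{z_\xi}-1+\frac12\mathcal K_0r\Big].\tag{6}$$

The reason is that the earliest molecules already determine the mean field, as in the pinning lemma of [17]. Take $\eta\le t\le1-\eta$ and a deterministic test function $g$. The sum $Y=\langle g,X\setminus X_t\rangle/(1-t)$ has conditional means $\langle g,\lambda_t\rangle$ at time $t$ and $\langle g,\lambda_\eta\rangle$ at time $\eta$. The second is the best estimate of $Y$ available at time $\eta$, so
$$E\langle g,\lambda_t-\lambda_\eta\rangle^2\le E\big(Y-\langle g,\lambda_\eta\rangle\big)^2\le E\Big(Y-\frac{\langle g,X_\eta\rangle}{\eta}\Big)^2\le\frac C\eta\|g\|_2^2.\tag{7}$$
The last step uses only the independence of the birth times and the bound on the rates.

Let $h$ be one type component of $\lambda_t-\lambda_\eta$, averaged over the partner position and restricted to the columns within distance 1 of $i$. Applying (7) to the rows of $T^2$ gives
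$$E\|Th\|_2^2\le E\,\|h\|_2\|T^2h\|_2\le C\mathcal N(\vartheta/\eta)^{1/2},\qquad\vartheta=\int T^2(x,0)^2\,dx .$$
Here $T^2(x,0)$ is the relative volume of a lens, so it is at most $(1-|x|^2/4)_+^{d/2}$. The sum of two uniform points of the unit ball has length below $1/2$ with probability at most $2^{-d}$. Thus $\vartheta\le(15/16)^{d/2}+2^{-d}$, which is smaller than any power of $\eta$.

It follows that $\mathcal K\lambda_t\approx\bar\kappa$, where $\bar\kappa=\mathcal K_0\lambda_\eta$. For $t\ge1-\eta$ we have $\lambda_t\approx z_\xi A_1$, because molecules are blocked at a bounded rate. Hence $\mathcal K\lambda_t\approx\bar\kappa\approx\kappa$ for all $t\ge\eta$.

The blocking rate of $\xi$ is $\mathcal K\lambda_s(\xi)$, so $A_s\exp\int_t^s\mathcal K\lambda_{s'}\,ds'$ is a martingale in $s$. Therefore
$$E_tA_1\approx A_te^{-(1-t)\bar\kappa},\qquad E_tA_1\ge cA_t.\tag{8}$$
With (3) this proves (5). At $t=\eta$ it gives $\lambda_\eta\approx r$, and so $\mathcal K_0r\approx\kappa$.

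By (8), the ratio $\lambda_t/z_\xi$ lies in $\{0\}\cup[c,C]$, where $\psi$ is Lipschitz. Thus $\psi(\lambda_t)\approx-\lambda_t[1+(1-t)\bar\kappa]$. The martingale property replaces $\lambda_t$ by $\lambda_\eta$ in the average. Integration over $t$ then gives $-\lambda_\eta(1+\bar\kappa/2)\approx\mathfrak f(r)$, which proves (6). Finally, (7) at $t=\eta$, with $g$ the indicator of a type, gives
$$E\Big|N_\alpha-\int r_\alpha\Big|\le C\eta|\Lambda|.\tag{9}$$

We now bound the functional $\mathcal F[r]=\int_\Lambda\mathfrak f(r)$ from below, for any bounded profile $r\ge0$. Let $G$ be the Gaussian convolution of variance $1/(d+2)$ per coordinate, and let $S=G^{1/2}$.

One coordinate of a uniform point of the unit ball, multiplied by $\sqrt{d+2}$, has density proportional to $[1-y^2/(d+2)]_+^{(d-1)/2}$. By dominated convergence, this tends to the normal density in $L^1((1+y^2)dy)$. Since $1-\cos\omega y\le\min(1,\omega^2)(2+y^2)$, the Fourier multipliers satisfy $|\hat T-\hat G|\le o(1)(1-\hat G)$ uniformly as $d\to\infty$.

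Following [9], we compare the entropy of $r$ with that of $Sr$. Uniform convexity on bounded sets gives a gain $c\langle r,(1-G)r\rangle$ in Jensen's inequality. This gain absorbs the replacement of $T$ by $G$. Since $\langle r,JGr\rangle=\langle Sr,JSr\rangle$, we obtain
$$\mathcal F[r]\ge\int f(Sr)+c\,\langle r,(1-G)r\rangle.\tag{10}$$

For $H=0$, Eqs. (6) and (10) give the upper bound on $p_R$ in (C). For the lower bound we regard $p_R$ as a function of three independent variables $\theta_\alpha=\log z_\alpha\le C$. The mean densities are $\bar\rho=\nabla p_R$, and by (3) the ratio $\bar\rho_\alpha/z_\alpha$ is the mean of $A_1$ over type $\alpha$. Applying Jensen's inequality to (8), much as in [18], gives
$$\theta_\alpha\le\log\bar\rho_\alpha+(J\bar\rho)_\alpha+C\eta.$$

Let $F(\rho)=\max_{\theta\le C}[\theta\cdot\rho-p_R(\theta)]$. A maximizer is a subgradient of $F$ and has $\bar\rho\le\rho$ componentwise. It therefore obeys the last inequality with $\rho$ in place of $\bar\rho$. Integrating along the ray from $F(0)=0$ gives
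$$F(\rho)\le\sum_\alpha\rho_\alpha(\log\rho_\alpha-1)+\tfrac12\,\rho\cdot J\rho+C\eta$$
for bounded $\rho$. Hence $p_R\ge-\min f-C\eta$, and (C) is proved.

At $w=w_*$ we need a local form of (10). Let $e_i=\min_\pm\|r-\rho^\pm\|_i$, with minimizing sign $\sigma_i$. For a set of columns define
$$\mathcal D_U=\sum_{i\in U}e_i^2+\#\{\text{nearest neighbors }i,j\in U:\ \sigma_i\ne\sigma_j\}.$$
Then
$$\mathcal F[r]-|\Lambda|f_*\ge(c\mathcal N/d)\,\mathcal D_\Lambda.\tag{11}$$

Indeed, on bounded sets $f-f_*$ is at least $c$ times the squared distance to $\{\rho^\pm\}$, and $\|r-Sr\|_2^2\le\langle r,(1-G)r\rangle$. So the left side of (11) controls the integrated squared distance of $r$ to $\{\rho^\pm\}$.

Now let $\Pi$ be the average over $[-2,2]^D$ times the whole second factor. Nonzero transverse wave vectors have length at least $2\pi/8$, so $1-\hat\Pi\le Cd\,(1-\hat G)$. The form $\langle r,(1-\Pi)r\rangle/\mathcal N$ controls the sum, over equal or neighboring columns, of the mean of $|r(x)-r(y)|^2$. The triangle inequality then bounds each term of $\mathcal D_\Lambda$, which proves (11).

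From now on $w=w_*+O(\eta)$. The central step is that a region resembling one phase cannot be much cheaper than equilibrium. Fix a sign and put
$$u_i^\pm=\sum_je^{-|i-j|}\big(E\|r-\rho^\pm\|_j+\eta\big).$$
Let $W$ be a nonempty set of columns, and let $\partial W$ be its columns within distance 2 of the complement. We claim that
$$\Phi(W)\ge-\frac{|W|}{R^D}\log Z-C\mathcal N\Big[\sum_{i\in\partial W}u_i^\pm+\frac{|\partial W|}{|W|}\sum_{i\in W}u_i^\pm\Big].\tag{12}$$

To prove it, drive all birth processes by a single Poisson process of points $(\xi,t,\zeta)$ with $\zeta\in[0,C]$. A process accepts a point when $\zeta$ is below its current rate at $\xi$. Let $X^\pm$ be the reference process with rates $\rho^\pm e^{tJ\rho^\pm}A_t^\pm$, where $A_t^\pm$ refers to its own molecules. Let $\mathcal N\Delta_i(t)$ be the mean number of points of column $i$ accepted by exactly one of $X$ and $X^\pm$ up to time $t$.

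We have $\kappa=\log(z_\xi/r)$ and $J\rho^\pm=\log(z_\xi/\rho^\pm)+O(\eta)$, and each molecule blocks a bounded volume. Hence (5) gives
$$\Delta_i(t)\le C\big(E\|r-\rho^\pm\|_i+\eta\big)+C\int_0^t\sum_{|j-i|\le2}\Delta_j(s)\,ds.$$
Gronwall's inequality for $\sum_je^{-|i-j|}\Delta_j$ then gives $\Delta_i(1)\le Cu_i^\pm$.

We now cover the box with random translates of $W$, as in Matheron's dead leaves model [19]. Let $v_1,v_2,\dots$ be independent uniform lattice translations. Let $X^{(m)}$ be the process for $\nu$ translated by $v_m$, driven by the common noise. Its discrepancy from $X^\pm$ in column $i$ is at most $Cu^\pm_{i-v_m}$. Let $m(i)$ be the first $m$ with $i\in W+v_m$.

Define a glued process as follows. In column $i$ it accepts the points accepted by $X^{(m(i))}$, unless they conflict with its own earlier molecules. Its total cost is at least $-\log Z$. Since $i-v_{m(i)}$ is uniform in $W$, the mean cost would be $R^D\Phi(W)/|W|$ if there were no rejections. Rejections replace $\psi\ge-z_\xi$ by 0, so they add at most $C$ times the volume on which they occur.

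A rejection in column $i$ is caused by a molecule of a column $j$, with $|i-j|\le2$, that belongs to $X^{(m(j))}$ but not to $X^{(m(i))}$. One of these two processes disagrees with $X^\pm$ about that molecule. As $u^\pm$ changes by a bounded factor over distance 2, the added cost is at most
$$C\mathcal N\sum_{|i-j|\le2}\mathbf 1[m(i)<m(j)]\,\big(u^\pm_{i-v_{m(i)}}+u^\pm_{j-v_{m(j)}}\big).$$
The event $m(i)<m(j)$ forces $i-v_{m(i)}\in\partial W$. Conditionally on this event, $j-v_{m(j)}$ is still uniform in $W$. Averaging over the translations and multiplying by $|W|/R^D$ proves (12).

We turn to the geometry of the interfaces. Group the columns into $n^D$ cubic blocks of side $L$, where $n=R/L$. For a block $b$, let $\hat b$ be the cube of $3^D$ blocks centered on it, which contains $B=(3L)^D$ columns. Let $m_b^\pm$ be the mean of $\|r-\rho^\pm\|_i$ over $\hat b$. Let $m_b$ be the smaller of the two means and $\sigma_b$ its sign. The block is *bad* if $m_b>\delta$. Neighboring blocks of opposite signs cannot both be good.

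In a discrete cube or torus, a set of $j$ sites, at most half of the total, has at least $cj^{1-1/D}$ boundary edges [20]. It follows that
$$m_b\ge\delta/2\quad\Longrightarrow\quad\mathcal D_{\hat b}\ge c\,\delta^{1-1/D}L^{D-1}=c\,d^2\,\delta L^{D-1}.\tag{13}$$
Indeed, either $\sum_{i\in\hat b}e_i\ge\delta B/4$, and then $\sum e_i^2\ge c\delta^2L^D=cL^{D-1}$, or at least $c\delta B$ columns of $\hat b$ carry the minority sign.

Link two bad blocks if they are within distance 6, and call the connected components *contours*. Let $k_\ell$ be the number of bad blocks in contours of diameter at least $\ell$. Choose the least integer $\ell$ in $[0,\lceil D\log n\rceil]$ such that
$$k_\ell\ge\delta^2e^{-\ell}n^D.\tag{14}$$
If there is none, take the largest value, for which necessarily $k_\ell=0$. Let $\Gamma$ be the union of the contours of diameter at least $\ell$, and let $k=k_\ell$. The other contours are *small*. By minimality of $\ell$, their bounding boxes contain at most
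$$\sum_{j<\ell}k_j(j+1)^D\le C\delta^2n^D$$
blocks.

We erase the small contours as follows. Assign each edge across which $\sigma_b$ changes to the contour of a bad endpoint. The edges of a contour meet every plaquette an even number of times. For a small contour they are therefore the boundary of a set contained in its bounding box; here we use $D\ge2$. Flipping $\sigma$ on each of these sets gives a field $\tilde\sigma$ that changes only across edges touching $\Gamma$.

Call *shell* the set of blocks at distance 1, 2 or 3 from $\Gamma$. Shell blocks are good, and $\tilde\sigma=\sigma$ on them. To see this, note that the 3-neighborhood of a large contour is connected, contains no edge of a small contour, and is too wide to lie inside one.

We distinguish two cases:

- In case I, $\ell=0$.
- In case II, $\ell\ge1$ and each sign of $\tilde\sigma$ occupies at least $\delta n^D$ blocks. Here $k<\delta^2n^D$.

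In both cases (14) holds and $k\ge c\delta^2n^{D-1}$, by isoperimetry in case II. A configuration in neither case is *pure*, meaning that $\sum_i\|r-\rho^\pm\|_i\le C\delta R^D$ for one of the signs.

For given $\ell$ and $k$ there are at most $e^{Ck\log d}$ possible pairs $(\Gamma,\tilde\sigma)$. Indeed, $\Gamma$ has at most $j=k/(1+\ell/6)$ contours. One root for each can be chosen in at most $(en^D/j)^j$ ways, which is at most $e^{Ck\log d}$ by (14). Given the roots, there are at most $C^k$ choices of $\Gamma$ and of $\tilde\sigma$.

We can now prove the Peierls bound. For each fixed choice of the data in case I or II,
$$\mu(\ell,\Gamma,\tilde\sigma)\le e^{-c\eta\mathcal Nk}.\tag{15}$$
Let $W_\pm$ be the set of columns outside $\Gamma$ with $\tilde\sigma=\pm$. Take $H=c_0\eta\mathcal N\,\Xi$, with
$$\Xi=B\sum_{b\in\Gamma}(\delta-m_b)_++B\sum_{b\in\text{shell}}\big(m_b^{\tilde\sigma_b}-\delta\big)_++\sum_\pm\Big(\sum_{i\in W_\pm}\|r-\rho^\pm\|_i-C_0\delta|W_\pm|\Big)_+ .$$
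In case I we keep only the first sum.

For a small constant $c_0$, the increments of $H$ are at most $\eta$. For a large constant $C_0$, $\Xi$ vanishes on all configurations with the given data. This is because, in case II, $|W_\pm|\ge\delta R^D/2$, while the small contours affect only $C\delta^2R^D$ columns.

If $E\Xi\ge k$, then (4) gives (15) at once. Assume therefore that $E\Xi<k$. By Markov's inequality, on average at least half of the blocks of $\Gamma$ have $m_b\ge\delta/2$. For any $U$ containing all the cubes $\hat b$ with $b\in\Gamma$, Eq. (13) gives
$$E\,\mathcal D_U\ge c\,d^2\,\delta L^{D-1}k.\tag{16}$$

In case I we take $U=\Lambda$. In case II we take for $U$ the columns within distance $t$ of $\Gamma$, with $L\le t<2L$, and we put $\Lambda_\pm=W_\pm\setminus U$. In both cases $|U|\le CL^Dk/\delta^2$, so that
$$\eta|U|\le C\delta L^{D-1}k.$$

We choose $t$ by averaging. By the second term of $\Xi$, the sum of $u_i^{\tilde\sigma}+\delta$ over the columns of the shell is at most $C\delta L^Dk$. Contributions to $u_i$ from distances above $L$ are $O(e^{-L/2})$ and are negligible. Call *cut* the set of columns whose distance from $\Gamma$ is within 2 of $t$. Then for some $t$,
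$$\sum_{i\in\text{cut}}\big(u_i^{\tilde\sigma}+\delta\big)\le C\delta L^{D-1}k.\tag{17}$$

Every column within distance $L$ of $\Lambda_\pm$ belongs to $W_\pm$, since it can be reached without crossing $\Gamma$. Also $|\Lambda_\pm|\ge|W_\pm|/2$. The third term of $\Xi$ therefore gives $\sum_{i\in\Lambda_\pm}u_i^\pm\le C\delta|\Lambda_\pm|$. As $\partial\Lambda_\pm$ lies in the cut, Eqs. (12) and (17) yield
$$\Phi(\Lambda_\pm)\ge-\frac{|\Lambda_\pm|}{R^D}\log Z-C\mathcal N\delta L^{D-1}k.\tag{18}$$

To treat $U$, apply (11) to the profile equal to $r$ on $U$ and to $\rho^\pm$ on $\Lambda_\pm$. Its excess free energy differs from $\int_U\mathfrak f(r)-\mathcal N|U|f_*$ by two errors. One is $O(\eta\mathcal N|U|)$ and comes from $w\ne w_*$. The other comes from the interaction across the cut, and its mean is at most $C\mathcal N$ times the left side of (17). Using (6), (16) and (C), we find
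$$\Phi(U)\ge-\frac{|U|}{R^D}\log Z+(cd-C)\,\mathcal N\delta L^{D-1}k.\tag{19}$$

Adding (18) and (19), or using (19) alone in case I, gives $\Phi(\Lambda)+\log Z\ge\mathcal Nk$ for large $d$. By (4), this proves (15).

Since $\mathcal N$ exceeds every power of $d$, we can sum (15) over all the data. For large $R$, the configuration is pure except with probability $\exp(-2R^{D-1})$.

It remains to pass from $r$ to the observables. Apply (4) and (9) to
$$H=c_0\eta\Big(\delta|\Lambda|-\sum_\alpha\Big|N_\alpha-\int r_\alpha\Big|\Big)_+ .$$
This shows that every $N_\alpha$ is within $\delta|\Lambda|$ of $\int r_\alpha$, except with probability $e^{-c\eta\delta|\Lambda|}$.

We have $N=N_1+N_3$ and $N'=N_2+N_3$, while $Q-N_3$ counts the cells holding molecules of both types 1 and 2. By (3) with $H=0$, the gas is dominated by the Poisson process of rates $z_\xi$. So $Q-N_3$ is dominated by a binomial variable of mean at most $z^2(a\sqrt d)^d|\Lambda|$. It exceeds $\delta|\Lambda|$ with probability at most $e^{-\delta|\Lambda|}$. This proves the last assertion of (B) throughout any window $|\log(w/w_*)|\le2M\eta$ with $M$ a fixed constant.

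By (C) and convexity in $\log w$, the mean of $N_3/|\Lambda|$ is at least $y^+-C/M$ at $\log(w/w_*)=M\eta$. It is at most $y^-+C/M$ at $\log(w/w_*)=-M\eta$. Here $C$ does not depend on $M$, and by Poisson domination the exceptional configurations do not affect these means as $R\to\infty$. For $M$ large, the upper peak thus has weight above $2/3$ at one end and below $1/3$ at the other. By continuity it has weight $1/2$ at some $\epsilon_R$ in between, and the lower peak then has weight at least $1/3$.

For every real $\gamma$ and both signs it follows that
$$p_R(\epsilon_R+\gamma)\ge p_R(\epsilon_R)+\gamma y^\pm-C\delta|\gamma|-\frac{\log3}{|\Lambda|}.$$
At any limit point $\epsilon_c$ of the $\epsilon_R$, the right derivative of $p$ is therefore at least $y^+-C\delta$, and the left derivative is at most $y^-+C\delta$. The reverse inequalities hold because the mean of $Q/|\Lambda|$ stays in $[y^--C\delta,y^++C\delta]$ in the whole window. A convex function cannot have two such points, so $\epsilon_R\to\epsilon_c$. The same argument with $N+N'$ in place of $Q$ gives the kink in $z$. This completes the proof of (A) and (B).

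The two phases have different densities, whereas the phase diagram of [3] is drawn at fixed volume fraction $\phi$. The distinction matters in general. Consider any hard sphere mixture in any dimension, at fixed composition and fixed cell size. Let $\Sigma(\phi,\epsilon)$ be the infinite volume limit of the logarithm of the canonical two-replica partition function, per unit volume. Below close packing, $\Sigma$ is concave in $\phi$ [13] and convex in $\epsilon$, and $\partial_\epsilon\Sigma$ is the overlap per unit volume.

**(D)** The set of couplings at which $\partial_\epsilon\Sigma$ jumps, for at least one $\phi$, has Hausdorff dimension at most $1/2$. In particular, the overlap cannot jump along a continuous, non-constant line $\epsilon(\phi)$.

This is a form of the phase rule, related to the results of [21] on segments in convex surfaces. To prove it, consider the points of a compact set at which the one-sided derivatives satisfy $q_2-q_1\ge\gamma>0$. Split them into finitely many classes, in each of which $q_1$ varies by less than $\gamma/2$. At each point choose a supergradient $g$ of $\Sigma$ in $\phi$. For two points of one class with $\epsilon'>\epsilon$,
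$$\Sigma(\phi,\epsilon)+q_2(\epsilon'-\epsilon)\le\Sigma(\phi,\epsilon')\le\Sigma(\phi',\epsilon')+g'(\phi-\phi'),$$
$$\Sigma(\phi',\epsilon')+q_1'(\epsilon-\epsilon')\le\Sigma(\phi',\epsilon)\le\Sigma(\phi,\epsilon)+g(\phi'-\phi).$$
Adding the two lines gives
$$\frac\gamma2(\epsilon'-\epsilon)\le(g-g')(\phi'-\phi)\le\frac14\big[(\phi'-g')-(\phi-g)\big]^2.$$
The variable $\phi-g$ is bounded. So for every $j$ the couplings of a class are covered by $j$ intervals of length $O(j^{-2})$. A countable union over $\gamma$ and over compact sets proves (D).

Statement (D) applies to the binary mixture of [3]. The sloped line found there cannot remain a line of jumps at fixed density as $N\to\infty$. The natural alternative is that it opens into a region where phases of different densities coexist, as (A) implies for our systems. If the end point is of Ising type, one should then expect the exponents at fixed density to be renormalized [22]. We have not proved this last point.

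We finally comment on the ideal glass transition. In (2), the transition arises because two dimers exclude each other once, while two unbound pairs do so separately in each replica. For identical spheres the line ends at $2^d\phi\simeq4.879$ as $d\to\infty$, whereas the dynamical glass transition in $\mathbb R^d$ is predicted at $2^d\phi\simeq4.8\,d$ [23]. By (C), the uncoupled fluid at our activities has the second virial pressure up to $O(\eta)$. In $\mathbb R^d$ its pressure is known to be analytic up to exponentially larger activities [24]. This supports the warning of [7] that a transition at $\epsilon>0$ is not by itself evidence for an ideal glass.

We have proved that the transition between coupled replicas exists in the thermodynamic limit for a three-dimensional hard sphere mixture with finite range interactions. We have located it, determined the two phases up to small errors, and obtained a barrier of at least surface order between them. The existence proof needs many non-additive species, or many compact directions, together with a small overlap cell. For the additive binary mixture we have proved only the restriction (D). The existence of the transition in that mixture, and the Ising character of the end point, remain open.

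---

[1] S. Franz and G. Parisi, Phys. Rev. Lett. **79**, 2486 (1997); Physica A **261**, 317 (1998).

[2] M. Mézard, Physica A **265**, 352 (1999).

[3] G. Parisi and B. Seoane, Phys. Rev. E **89**, 022309 (2014), arXiv:1311.1465.

[4] L. Berthier, Phys. Rev. E **88**, 022313 (2013).

[5] L. Berthier and R. L. Jack, Phys. Rev. Lett. **114**, 205701 (2015); B. Guiselin, L. Berthier and G. Tarjus, arXiv:2105.08946.

[6] J.-M. Bomont, J.-P. Hansen and G. Pastore, J. Chem. Phys. **141**, 174505 (2014).

[7] J. P. Garrahan, Phys. Rev. E **89**, 030301(R) (2014).

[8] D. Ruelle, Phys. Rev. Lett. **27**, 1040 (1971).

[9] J. L. Lebowitz, A. Mazel and E. Presutti, J. Stat. Phys. **94**, 955 (1999).

[10] Q. He, I. Jauslin, J. Lebowitz and R. Peled, arXiv:2510.24825.

[11] D. Dereudre and C. Renaud-Chan, arXiv:2602.11078.

[12] OpenAI, *A radial continuum phase transition with algebraic decay*, preprint (2026).

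[13] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969), Chap. 3.

[14] H. L. Frisch and J. K. Percus, Phys. Rev. E **60**, 2942 (1999).

[15] H. Ikeda and F. Zamponi, arXiv:2607.26793.

[16] X. Zhang, Ann. Probab. **37**, 506 (2009), arXiv:0906.1721.

[17] A. Montanari, Eur. Trans. Telecommun. **19**, 385 (2008).

[18] M. Jenssen, F. Joos and W. Perkins, Forum Math. Sigma **7**, e1 (2019).

[19] G. Matheron, *Schéma booléen séquentiel de partition aléatoire* (Centre de Morphologie Mathématique, Fontainebleau, 1968).

[20] B. Bollobás and I. Leader, Combinatorica **11**, 299 (1991).

[21] D. G. Larman and C. A. Rogers, Proc. London Math. Soc. **23**, 683 (1971).

[22] M. E. Fisher, Phys. Rev. **176**, 257 (1968).

[23] G. Parisi and F. Zamponi, Rev. Mod. Phys. **82**, 789 (2010).

[24] A. Göbel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins and L. Schiller, arXiv:2606.28009.
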